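\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\newtheorem{thm}{Theorem}
\renewcommand*{\thethm}{\Alph{thm}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\eps}{\epsilon}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\inj}{inj}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\sign}{sign}

\title{The constant in the smooth Thom--Milnor bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
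Basu, Lerario and Testa bounded the Betti numbers of the zero set of a $C^1$ map on a compact Riemannian $m$--manifold by an unspecified constant times the $m$--th power of a condition number. We prove a bound that assumes nothing on the curvature and involves only the volume and the convexity radius. Its leading coefficient is the volume, up to a dimensional factor. Under a lower bound on the sectional curvature, with collapse allowed, we determine the best constant of each manifold up to a dimensional factor. For the number of components of a hypersurface we find the exact asymptotic constant, which is given by the sphere packing density. Finally, we extend the upper bounds to all sets of semialgebraic type, closed or not, with no factor depending on the number of defining functions.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{A bound in terms of the volume}
Let $(M,g)$ be a closed connected Riemannian manifold of dimension $m$, and let $1\le k\le m$. For $f\in C^1(M,\R^k)$ write $Z(f)=f^{-1}(0)$ and $\|f\|_{C^1}=\max_x(\|f(x)\|+\|D_xf\|)$. The \emph{discriminant} $\Delta$ consists of the maps having a zero at which the differential is not onto. For $f\notin\Delta$ put
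\[
\delta(f)=\operatorname{dist}_{C^1}(f,\Delta),\qquad \kappa(f)=\frac{\|f\|_{C^1}}{\delta(f)}\ge1 .
\]
The main theorem of Basu, Lerario and Testa \cite{BLT} bounds the sum of the Betti numbers of $Z(f)$ by the \emph{condition number} $\kappa(f)$:
\begin{equation}\label{eq:BLT}
b(Z(f))\le c_1(M,g)\,\kappa(f)^m .
\end{equation}
For the disk this goes back to Yomdin \cite{Yo} and to Lerario and Stecconi \cite{LS}. It is also related to bounds on the number of long bars in persistent homology \cite{CEHM,Pez}, which were extended to Sobolev norms of any order in \cite{BP}.

The exponent in \eqref{eq:BLT} is sharp, so what remains to be understood is the constant. In \cite{BLT} it comes from an algebraic model of $M$. A compactness argument shows there that it is uniform under a two--sided bound on the sectional curvature, an upper bound on the diameter and a lower bound on the volume. The constant in \cite{BP} is not specified either, and the estimate in \cite{Pez} depends on a doubling constant.

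Our first result needs no curvature bound. Write $d_p=d(p,\cdot)$. The \emph{convexity radius} $\conv(M)$ is the largest $\rho\le\inj(M)/2$ such that each $d_p$ is convex along the geodesics contained in $B(p,\rho)$. Throughout, $C$ and $c$ are positive constants depending only on $m$.

\begin{thm}\label{A}
Let $0<\rho\le\conv(M)$ and $V=\vol(M)/\rho^m$. For $f\in C^1(M,\R^k)\setminus\Delta$ put $K=\max\{\kappa(f),1/\rho\}$. Then
\begin{equation}\label{eq:A}
b(Z(f))\le C\,\vol(M)\,\kappa(f)^k\,K^{m-k}\,\log^{m-k}\Big(2+\frac{V}{\rho K}\Big).
\end{equation}
If $\Ric\ge-(m-1)K^2$, the logarithmic factor can be omitted, and it suffices to assume $\rho\le\inj(M)$.
\end{thm}

In particular, on every closed manifold,
\begin{equation}\label{eq:large}
b(Z(f))\le C\,\vol(M)\,\kappa(f)^m\qquad\text{as soon as}\quad\rho\,\kappa(f)\ge\max\{1,V\}.
\end{equation}
If $\conv(M)\ge1$, we also have, for all $f\notin\Delta$,
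\begin{equation}\label{eq:all}
b(Z(f))\le C\,\vol(M)\log^{m-k}\big(2+\vol(M)\big)\,\kappa(f)^m .
\end{equation}
Theorem \ref{C} below shows that \eqref{eq:large} is sharp on every $M$ up to the value of $C$. The power of the logarithm in \eqref{eq:all} is optimal when $m-k$ is even (Proposition \ref{sharp}). Remark \ref{open} lists what we leave open.

Bounds by the volume times a power of a logarithm are known for the simplicial volume of $M$ itself: see Gromov \cite[6.4.D$'$]{Gr83} and Zhang \cite{Zh}, and also Alpert \cite{Al}. For the Betti numbers of $M$, see \cite[6.4.C]{Gr83} and \cite{Ch}. We adapt this circle of ideas to the fibres of $f$. The factor $1/(\rho K)$ inside the logarithm, which is responsible for \eqref{eq:large}, comes from averaging over the geodesic flow.

\subsection{Collapsed manifolds}
When $M$ is collapsed, the volume has to be replaced by a packing number. Let $N(X,r)$ be the largest cardinality of an $r$--separated subset of $X$, that is, a subset with mutual distances at least $r$.

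\begin{thm}\label{B}
Assume $\sec\ge-1$, and let $r_0=\min\{1,\diam M\}$.
\begin{enumerate}
\item Every $f\in C^1(M,\R^k)\setminus\Delta$ satisfies $b(Z(f))\le C\,N\big(Z(f),1/\kappa(f)\big)$.
\item For every $0<r\le r_0$ there is $f\in C^1(M,\R)$ with $\kappa(f)\le C/r$ and $b_0(Z(f))\ge N(M,r)$.
\item The smallest $c_1(M,g)$ for which \eqref{eq:BLT} holds for all $k$ and $f$ satisfies
\[
c\,r_0^m\,N(M,r_0)\le c_1(M,g)\le C\,r_0^m\,N(M,r_0).
\]
\end{enumerate}
\end{thm}

Thus neither the upper curvature bound nor the lower volume bound of \cite{BLT} is needed. The proof rests on Gromov's Betti number theorem \cite{Gr81}. A lower bound on the Ricci curvature would not be enough (Remark \ref{ricci}).

\subsection{The asymptotic constant}
Let $\beta_k(M,\kappa)$ be the maximum of $b(Z(f))$ over $f\in C^1(M,\R^k)$ with $\kappa(f)\le\kappa$. Let $\beta^0(M,\kappa)$ be the maximum of $b_0(Z(f))$ over $f\in C^1(M,\R)$ with $\kappa(f)\le\kappa$. Denote by $\omega_m$ the volume of the unit ball of $\R^m$, and by $\theta_m$ the maximal density of a packing of $\R^m$ by equal balls.

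\begin{thm}\label{C}
There is an absolute constant $c_0>0$ such that, for every $M$ and $1\le k\le m$,
\begin{equation}\label{eq:C1}
(c_0\sqrt m)^m\le\liminf_{\kappa\to\infty}\frac{\beta_k(M,\kappa)}{\vol(M)\kappa^m}\le\limsup_{\kappa\to\infty}\frac{\beta_k(M,\kappa)}{\vol(M)\kappa^m}\le(2\sqrt m)^m .
\end{equation}
For $m\ge2$,
\begin{equation}\label{eq:C2}
\lim_{\kappa\to\infty}\frac{\beta^0(M,\kappa)}{\vol(M)\kappa^m}=\frac{\theta_m}{2^m\omega_m}.
\end{equation}
\end{thm}

Since $\theta_2=\pi/\sqrt{12}$, on every closed surface $\beta_1(M,\kappa)\sim\vol(M)\kappa^2/(4\sqrt3)$.

\subsection{Sets of semialgebraic type}
Let $\F=\{f_1,\dots,f_s\}\subset C^1(M,\R)$ and $f=(f_1,\dots,f_s)$. A set of \emph{semialgebraic type} on $\F$ is any union of the sets
\[
S_\sigma=\{x\in M:\sign f_j(x)=\sigma_j\text{ for all }j\},\qquad\sigma\in\{-1,0,1\}^s .
\]
As in \cite{BLT}, let $\delta(\F)$ be the $C^1$ distance from $f$ to the set of maps $h$ for which some $h_J=(h_j)_{j\in J}$ has a singular zero, and let $\kappa(\F)=\|f\|_{C^1}/\delta(\F)$. It is shown there that $b(S)=O(s^m\kappa(\F)^m)$ for closed $S$, and the general case is left open. We treat all $S$ and remove the factor $s^m$.

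\begin{thm}\label{D}
Let $\delta(\F)>0$, and let $S$ be any set of semialgebraic type on $\F$. With $\rho,V$ as in Theorem \ref{A} and $K=\max\{\kappa(\F),1/\rho\}$,
\[
b(S)\le C\,\vol(M)\,K^m\log^m\Big(2+\frac V{\rho K}\Big).
\]
If $\sec\ge-1$, then $b(S)\le C\,N(M,1/\kappa(\F))$.
\end{thm}

In particular $b(S)\le c(M,g)\,\kappa(\F)^m$, whatever the value of $s$.

\section{Preliminaries}

Homology has coefficients in $\Z_2$. For spaces with finitely generated integral homology, the resulting Betti numbers dominate the rational ones. We write $U_r(X)=\{x:d(x,X)<r\}$, and $B_a$ for the open Euclidean ball of radius $a$ about $0$. We use two volume estimates.
\begin{itemize}
\item Croke \cite[Proposition 14]{Cr}: $\vol B(x,r)\ge cr^m$ for $r\le\inj(M)/2$.
\item Bishop--Gromov: if $\Ric\ge-(m-1)/R^2$ and $r\le R$, then $N(B(x,4R),r)\le C(R/r)^m$.
\end{itemize}

\subsection{Tubes around zero sets}
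We say that $f\in C^1(M,\R^k)$ is \emph{$(a,L)$--regular} if $\|Df\|\le L$ and $D_xf$ is onto whenever $\|f(x)\|<a$. If $D_xf$ is not onto, then $f-f(x)\in\Delta$, so $\|f(x)\|\ge\delta(f)$. Hence every $f\notin\Delta$ is $(\delta(f),\|f\|_{C^1})$--regular. Comparing the first jets of $f$ and of $h\in\Delta$ at a singular zero of $h$ gives
\begin{equation}\label{eq:delta}
\delta(f)\ge\min_{x\in M}\big(\|f(x)\|+\sigma_k(D_xf)\big),
\end{equation}
where $\sigma_k$ is the $k$--th singular value.

\begin{lemma}\label{tube}
If $f$ is $(a,L)$--regular, there is a homeomorphism $f^{-1}(B_a)\to Z(f)\times B_a$ with second component $f$. For $y\in B_a$, the fibre $f^{-1}(y)$ is homeomorphic to $Z(f)$ and is a retract of its open $(a-\|y\|)/L$--neighbourhood.
\end{lemma}

\begin{proof}
Over $B_a$ the map $f$ is a proper $C^1$ submersion, hence a fibre bundle. To see this, pair $f$ with a $C^1$ retraction onto a given fibre and use the inverse function theorem. A bundle over a ball is trivial. The neighbourhood in the statement lies in $f^{-1}(B_a)$ because $f$ is $L$--Lipschitz.
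\end{proof}

\subsection{Covers with few top simplices}
The random partition in the next proof is the ``exponential clocks'' rounding of combinatorial optimization \cite{BNS}.

\begin{lemma}\label{clocks}
Let $Z\subseteq M$ be a closed $C^1$ submanifold of dimension $n\ge1$, and let $\phi_1,\dots,\phi_N$ be a Lipschitz partition of unity on $Z$. Then $Z$ is covered by closed sets $F_i\subseteq\{\phi_i>0\}$ whose nerve has dimension at most $n$ and has at most
\[
\int_Z\Big(\sum_i\|D\phi_i\|\Big)^n
\]
simplices of dimension $n$.
\end{lemma}

\begin{proof}
Let $E_1,\dots,E_N$ be independent exponential random variables of mean $1$. Let $F_i$ be the set of $x\in Z$ at which $\phi_i(x)/E_i=\max_j\phi_j(x)/E_j$. These closed sets cover $Z$, and $\phi_i>0$ on $F_i$. For $I\subseteq\{1,\dots,N\}$ consider
\[
G_I:Z\times(0,\infty)\to\R^I,\qquad G_I(x,t)=\big(t\phi_i(x)\big)_{i\in I}.
\]
If $\bigcap_{i\in I}F_i\ne\emptyset$, there is a pair $(x,t)$ with $G_I(x,t)=(E_i)_{i\in I}$ and $E_j\ge t\phi_j(x)$ for all $j\notin I$.

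For $|I|=n+2$ the image of $G_I$ has measure zero. So almost surely the nerve has dimension at most $n$.

For $|I|=n+1$, condition on $(E_i)_{i\in I}=e$ and apply the union bound over $G_I^{-1}(e)$. The probability that $I$ is a simplex of the nerve is then at most
\[
\int_{(0,\infty)^I}\ \sum_{(x,t)\in G_I^{-1}(e)}\exp\Big(-\sum_{i\in I}e_i-t\sum_{j\notin I}\phi_j(x)\Big)\,de
\le\int_Z\int_0^\infty e^{-t}\,|\det DG_I|\,dt\,dx .
\]
Here we used $\sum_j\phi_j=1$ and the area formula. Expanding along the $t$--column and applying Hadamard's inequality gives
\[
|\det DG_I|\le t^n\sum_{i\in I}\phi_i\prod_{j\in I\setminus\{i\}}\|D\phi_j\| .
\]
The sum of the right side over all $I$ is at most $t^n(\sum_j\|D\phi_j\|)^n/n!$. Since $\int_0^\infty t^ne^{-t}dt=n!$, the stated integral bounds the expected number of $n$--simplices. Some choice of the $E_i$ therefore works.
\end{proof}

Given $\eps>0$, fix a maximal $\eps/2$--separated set $\{p_1,\dots,p_N\}\subset M$ and put
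\[
\nu_\eps(x)=\#\{i:d(x,p_i)\le\eps\}\ge1 .
\]
The partition of unity below is the average of the random partition of Calinescu, Karloff and Rabani \cite{CKR}; compare \cite{LN}. The map from the nerve back to $M$ is Gromov's geodesic coning, as used in \cite{Ch2}.

\begin{prop}\label{core}
Let $Z\subseteq M$ be a closed $C^1$ submanifold of dimension $n\ge1$ which is a retract of $U_r(Z)$, where $r\le\inj(M)$. For $\eps\le r/(2n+1)$,
\[
b(Z)\le(n+1)\int_Z\Big(\frac4\eps\log\nu_\eps\Big)^n .
\]
\end{prop}

\begin{proof}
\emph{The partition of unity.} Write $d_i=d_{p_i}$. By maximality, $\min_id_i<\eps/2$ everywhere, so we may set
\[
\phi_i(x)=\frac2\eps\int_{\eps/2}^{\eps}\frac{\mathbf 1_{\{d_i(x)<t\}}}{\#\{j:d_j(x)<t\}}\,dt .
\]
These functions are continuous, their sum is $1$, and $\phi_i=0$ outside $B(p_i,\eps)$.

Let $e_j=\min\{\eps,\max\{\eps/2,d_j\}\}$. On the set where $d_1\le\dots\le d_N$ we have $e_1=\eps/2$ and
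\[
(\phi_i)_i=\frac2\eps\sum_{j=1}^N(e_{j+1}-e_j)\,u_j .
\]
Here $e_{N+1}=\eps$, and $u_j\in\R^N$ is the uniform probability vector on the first $j$ indices. The same holds for every other ordering, so the $\phi_i$ are Lipschitz. For $j\ge2$ the coefficient of $e_j$ is $\frac2\eps(u_{j-1}-u_j)$, which has $\ell^1$ norm $4/(\eps j)$. For $j>\nu_\eps(x)$ the function $e_j$ is constant near $x$. Two Lipschitz functions on $Z$ have the same differential almost everywhere on the set where they agree. Hence, almost everywhere on $Z$,
\[
\sum_i\|D(\phi_i|_Z)\|\le\frac4\eps\sum_{j=2}^{\nu_\eps}\frac1j\le\frac4\eps\log\nu_\eps .
\]

\emph{The nerve.} Apply Lemma \ref{clocks} and discard the empty $F_i$. By compactness, the others can be enlarged to open subsets of $Z\cap B(p_i,\eps)$ without changing their nerve $\mathcal N$. This complex has dimension at most $n$, and at most $T=\int_Z(4\eps^{-1}\log\nu_\eps)^n$ simplices of dimension $n$. Let $u:Z\to\mathcal N$ be given by a partition of unity subordinate to the open cover.

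Define $\psi:\mathcal N\to M$ by induction on the skeleta. The vertex $i$ goes to $p_i$. The simplex $[i_0<\dots<i_q]$ goes to the geodesic cone from $p_{i_0}$ over the image of $[i_1<\dots<i_q]$. Adjacent vertices have images less than $2\eps$ apart, so inductively this cone lies in $\overline B(p_{i_0},2q\eps)$. It is well defined because $2n\eps<\inj(M)$. It follows that $\psi(\mathcal N)\subseteq U_r(Z)$, and that
\[
d(x,\psi(u(x)))<(2n+1)\eps\le r\qquad\text{for }x\in Z .
\]
Moving along minimizing geodesics gives a homotopy in $U_r(Z)$ from the inclusion to $\psi\circ u$. Composing $\psi$ with the retraction, we obtain $w:\mathcal N\to Z$ with $w\circ u\simeq\mathrm{id}_Z$.

\emph{Duality.} Let $z$ be a simplicial $n$--cycle representing $u_*[Z]$. It has at most $T$ simplices, and $w_*[z]=[Z]$. By Poincar\'e duality every class in $H_j(Z)$ has the form
\[
\alpha\frown[Z]=w_*\big(w^*\alpha\frown[z]\big).
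\]
By the simplicial formula for the cap product, $w^*\alpha\frown[z]$ is represented by a combination of the last $j$--faces of the simplices of $z$. These faces do not depend on $\alpha$, and there are at most $T$ of them. Thus $b_j(Z)\le T$ for each $j$.
\end{proof}

\begin{corollary}\label{coarea}
Let $f\in C^1(M,\R^k)$ be $(a,L)$--regular, with $0\le k\le m$. If $(2m+1)\eps\le\min\{a/(2L),\inj(M)\}$, then
\[
b(Z(f))\le C\,(L/a)^k\,\eps^{k-m}\int_{\{\|f\|<a\}}(1+\log\nu_\eps)^{m-k}.
\]
\end{corollary}

\begin{proof}
Let $n=m-k$ and $\|y\|<a/2$. Lemma \ref{tube} and Proposition \ref{core} give
\[
b(Z(f))=b(f^{-1}(y))\le C\eps^{-n}\int_{f^{-1}(y)}(1+\log\nu_\eps)^n .
\]
For $n=0$ this is trivially true. For $k=0$, where $Z(f)=M$, it is the claim. Otherwise, integrate over $y\in B_{a/2}$ and use the coarea formula, in which the Jacobian of $f$ is at most $L^k$.
\end{proof}

\subsection{Convexity and the mean multiplicity of a net}
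In this subsection $\rho\le\conv(M)$, $V=\vol(M)/\rho^m$ and $\eta=1/1600$. As with the strainers of \cite{LyN}, we control small balls using finitely many distance functions to far away points. The first lemma is the standard variational inequality for the gradient flow of a convex function.

\begin{lemma}\label{lens}
Let $\rho/4\le d(x,p)\le3\rho/4$, and let $w$ be the unit speed minimizing geodesic from $x$ to $p$. If $s=d(x,y)\le\rho/8$ and $d_p(y)\le d_p(x)-(1-2\eta)s$, then $d(y,w(s))\le s/20$.
\end{lemma}

\begin{proof}
For $0\le t\le s$, the minimizing geodesic from $w(t)$ to $y$ has length at most $2s$ and lies in $B(p,\rho)$. We use $\dot w=-\nabla d_p$, the first variation formula, and the convexity of $d_p$ along this geodesic:
\[
\frac d{dt}\frac{d(w(t),y)^2}2=\big\langle\nabla d_p,\exp_{w(t)}^{-1}y\big\rangle\le d_p(y)-d_p(w(t))\le t-(1-2\eta)s .
\]
Integration over $[0,s]$ gives $d(w(s),y)^2\le4\eta s^2=(s/20)^2$.
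\end{proof}

\begin{prop}\label{mean}
For $\eps\le\rho/8$,
\[
\frac1{\vol(M)}\int_M\nu_\eps\le C\Big(1+\frac{V\eps}\rho\Big).
\]
\end{prop}

\begin{proof}
Let $P$ be a maximal $\eta\rho/2$--separated subset of $M$. Croke's inequality gives $\#P\le CV$. Give each unit sphere $S_xM$ its uniform probability measure, and the unit tangent bundle $SM$ the corresponding Liouville measure. Let $\gamma_v$ be the geodesic with initial velocity $v$. For $p\in P$ and $v\in S_xM$ put
\[
e_p(v)=(d_p\circ\gamma_v)'(\eps)-(d_p\circ\gamma_v)'(0)=\int_0^\eps\Hess d_p(\dot\gamma_v,\dot\gamma_v)\,dt\ge0
\]
if $\rho/4\le d_p(x)\le3\rho/4$, and $e_p(v)=0$ otherwise.

Take a cutoff $\chi\ge0$ with $\|\nabla\chi\|\le16/\rho$ which equals $1$ on $\{\rho/8\le d_p\le7\rho/8\}$ and is supported in $\{\rho/16\le d_p\le15\rho/16\}$. On its support $d_p$ is smooth and $\Hess d_p\ge0$. The geodesic flow preserves the Liouville measure, so
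\begin{equation}\label{eq:liouville}
\int_{SM}e_p\le\frac\eps m\int_M\chi\operatorname{div}\nabla d_p=-\frac\eps m\int_M\langle\nabla\chi,\nabla d_p\rangle\le\frac{16\eps}\rho\vol(M).
\end{equation}

Fix $x$. Let $y_1,\dots,y_\nu$, with $\nu=\nu_\eps(x)$, be the points of the $\eps/2$--separated set at distance $s_i\le\eps$ from $x$. Say that a unit speed geodesic $\gamma$ starting at $x$ \emph{captures} $i$ if $d(y_i,\gamma(s_i))\le\eps/10$. If $\gamma$ captures $i\ne j$, then $|s_i-s_j|\ge3\eps/10$. Hence a geodesic captures at most four indices.

For each $i$, take a unit speed geodesic $\gamma$ with $\gamma(0)=x$ and $\gamma(s_i)=y_i$. Choose $q_i\in P$ within $\eta\rho/2$ of $\gamma(\rho/2)$. Then $|d_{q_i}(x)-\rho/2|\le\eta\rho/2$, and the convexity of $d_{q_i}\circ\gamma$ on $[0,\rho/2]$ gives
\[
d_{q_i}(y_i)\le d_{q_i}(x)-(1-2\eta)s_i .
\]
By Lemma \ref{lens}, the geodesic $w_i$ from $x$ to $q_i$ satisfies $d(y_i,w_i(s_i))\le\eps/20$. In particular it captures $i$, so each point of $P$ occurs as $q_i$ for at most four indices.

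The cap $A_i=\{v\in S_xM:\langle v,\nabla d_{q_i}\rangle\le-(1-\eta)\}$ has measure $c$. Suppose that $v\in A_i$ and $e_{q_i}(v)\le\eta$. Then $(d_{q_i}\circ\gamma_v)'\le-(1-2\eta)$ on $[0,\eps]$. Lemma \ref{lens} gives $d(\gamma_v(s_i),w_i(s_i))\le\eps/20$, and so $\gamma_v$ captures $i$. For every $v\in S_xM$ we conclude that
\[
\sum_i\mathbf 1_{A_i}(v)\le4+\frac1\eta\sum_ie_{q_i}(v)\le4+\frac4\eta\sum_{p\in P}e_p(v).
\]
The integral of the left side over $S_xM$ is $c\,\nu_\eps(x)$. It remains to integrate over $x$ and use \eqref{eq:liouville}.
\end{proof}

The function $t\mapsto\log^n(e^n+t)$ is concave on $[0,\infty)$. Jensen's inequality therefore gives, for $0\le n\le m$ and $\eps\le\rho/8$,
\begin{equation}\label{eq:jensen}
\int_M(1+\log\nu_\eps)^n\le C\vol(M)\log^n\Big(2+\frac{V\eps}\rho\Big).
\end{equation}

\subsection{Lower bounds on the sectional curvature}
For $X\subseteq Y$, let $\rk(X,Y)$ be the rank of the map $H_*(X)\to H_*(Y)$. We use the following local form of Gromov's theorem \cite{Gr81}; see \cite[Theorem 5.2]{Ya} for this statement.

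\begin{theorem}\label{gromov}
For every $\tau>0$ there is $G(m,\tau)<\infty$ with the following property. If $M$ is a complete $m$--manifold with $\sec\ge-1$ and $X\subseteq M$ has diameter at most $4$, then $\rk(X,U_\tau(X))\le G(m,\tau)$.
\end{theorem}

The next proof is a variant of Gromov's topological lemma.

\begin{prop}\label{rank}
If $\sec\ge-1/r^2$, then $\rk(X,U_r(X))\le C\,N(X,r)$ for every $X\subseteq M$.
\end{prop}

\begin{proof}
Consider open sets $A_1\subseteq A_2\subseteq A_3$ and $A_1'\subseteq A_2'\subseteq A_3'$. We claim that
\begin{equation}\label{eq:MV}
\rk(A_1\cup A_1',A_3\cup A_3')\le\rk(A_1\cap A_1',A_2\cap A_2')+\rk(A_2,A_3)+\rk(A_2',A_3').
\end{equation}
By naturality of the Mayer--Vietoris sequence, the composite
\[
H_*(A_1\cup A_1')\to H_*(A_2\cup A_2')\to H_{*-1}(A_2\cap A_2')
\]
has rank at most the first term on the right. By exactness, its kernel is sent into the image of $H_*(A_2)\oplus H_*(A_2')$. This proves \eqref{eq:MV}.

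Rescale so that $r=1$, and let $P$ be a maximal $1$--separated subset of $X$. By Bishop--Gromov and greedy colouring, $P$ is a union of $\ell\le C$ sets $P_j$, each of them $4$--separated. Put $X_j=X\cap U_1(P_j)$ and $Y_j=X_1\cup\dots\cup X_j$, so that $Y_\ell=X$. An open set $W\subseteq U_1(X_j)$ is the disjoint union of the open sets $W\cap B(p,2)$, $p\in P_j$. Theorem \ref{gromov} gives
\begin{equation}\label{eq:colour}
\rk(W,U_\tau(W))\le G(m,\tau)\,\#P .
\end{equation}

We show by induction on $j$ that $\rk(U_s(Y_j),U_t(Y_j))\le C(m,j,t-s)\,\#P$ for $0<s<t\le1$. For $j=1$ this follows from \eqref{eq:colour}. For $j>1$, apply \eqref{eq:MV} to the neighbourhoods of $Y_{j-1}$ and of $X_j$ with radii $s$, $(s+t)/2$ and $t$. The first and third terms are bounded by \eqref{eq:colour} with $\tau=(t-s)/2$, and the second by the inductive hypothesis. The case $j=\ell$, $s=1/2$, $t=1$ proves the proposition.
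\end{proof}

For the lower bound we need a quantitative version of Gromov's lemma on critical points of distance functions \cite{Gr81}.

\begin{lemma}\label{annulus}
Let $\sec\ge-1$, $p\in M$ and $0<r\le1$. There are $s\in[cr,r/21]$ and $h\in C^1(M,\R)$ such that $|h-d_p|<s/2$ and $\|Dh\|\le1$ on $M$, and $\|Dh\|\ge1/8$ on $\{s\le d_p\le7s\}$.
\end{lemma}

\begin{proof}
Call $x\ne p$ \emph{almost critical} if for every $v\in S_xM$ some minimizing geodesic from $x$ to $p$ has initial direction $u$ with $\langle u,v\rangle>-1/4$. Let $x$ be almost critical, and let $y$ be a point such that $t_1=d(p,x)$ and $t_2=d(p,y)$ satisfy $3t_1\le t_2\le1/2$. Put $t_3=d(x,y)$. Let $\vartheta$ be the angle at $p$ between any two minimizing geodesics to $x$ and to $y$. Toponogov's hinge comparison at $x$ and at $p$ gives
\begin{align*}
\cosh t_2&\le\cosh t_1\cosh t_3+\tfrac14\sinh t_1\sinh t_3,\\
\cosh t_3&\le\cosh t_1\cosh t_2-\sinh t_1\sinh t_2\cos\vartheta .
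\end{align*}
Substituting the second inequality in the first, and using $t_3\le t_1+t_2$, we find
\[
\cos\vartheta\le\frac14+\frac54\,\frac{\tanh t_1}{\tanh t_2}<\frac34 .
\]
Now let $s_j=r/21^j$ for $j\ge1$. Almost critical points in distinct annuli $\{s_j\le d_p\le7s_j\}$ give directions at $p$ separated by a fixed angle. So at most $C$ annuli contain such points. Choose $s=s_j$, with $j\le C+1$, whose annulus $A$ contains none.

Let $h_\tau(x)$ be the mean of $d(q,x)$ over $q\in B(p,\tau)$. Then $h_\tau$ is $1$--Lipschitz and $|h_\tau-d_p|\le\tau$. The cut locus of each $x$ has measure zero. By dominated convergence $h_\tau$ is $C^1$, and $-\nabla h_\tau(x)$ is the mean of the directions from $x$ to the points $q$.

At $x\in A$ there is a unit vector $v$ with $\langle u,v\rangle\le-1/4$ for all minimizing directions $u$ to $p$. Extend $v$ continuously. Limits of minimizing geodesics are minimizing, so $\langle\nabla h_\tau,v\rangle\ge1/8$ on a fixed neighbourhood of $x$ for all small $\tau$. Since $A$ is compact, $h=h_\tau$ works for small $\tau$.
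\end{proof}

\section{Betti numbers of regular zero sets}

\subsection{Proof of Theorem \ref{A}}
Take $a=\delta(f)$, $L=\|f\|_{C^1}$ and $\eps=1/(8(2m+1)K)$. Then $L/a=\kappa(f)$, and Corollary \ref{coarea} gives
\[
b(Z(f))\le C\,\kappa(f)^kK^{m-k}\int_M(1+\log\nu_\eps)^{m-k}.
\]
This step uses only $\rho\le\inj(M)$. If $\rho\le\conv(M)$, then \eqref{eq:jensen} yields \eqref{eq:A}. If $\Ric\ge-(m-1)K^2$, then $\nu_\eps\le C$ by Bishop--Gromov, which gives the last assertion.\qed

\subsection{Sharpness of the logarithm}

\begin{prop}\label{sharp}
Let $\ell=\lfloor(m-k)/2\rfloor\ge1$. There are closed $m$--manifolds $M$ with $\conv(M)\ge1$ and arbitrarily large volume, and maps $f:M\to\R^k$, such that
\[
b(Z(f))\ge c\,\vol(M)\log^{2\ell}\big(2+\vol(M)\big)\,\kappa(f)^m .
\]
\end{prop}

\begin{proof}
Buser and Sarnak \cite{BS} constructed closed hyperbolic surfaces $X$ of arbitrarily large genus $\gamma$ with systole at least $\log\gamma$. The area of an embedded disk shows that the systole is $O(\log\gamma)$. Rescale $X$ to have injectivity radius $2$. Its area is then comparable to $\gamma/\log^2\gamma$.

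Let $M=X^\ell\times(\R/2\pi\Z)^{m-2\ell}$. It has nonpositive curvature and injectivity radius $2$, so $\conv(M)\ge1$. Moreover
\[
\vol(M)\log^{2\ell}(2+\vol(M))\le C\gamma^\ell .
\]
Take $f=(\sin t_1,\dots,\sin t_k)$, where the $t_j$ are the first $k$ angular coordinates. By \eqref{eq:delta} we have $\delta(f)\ge1$, so $\kappa(f)\le1+\sqrt k$. On the other hand, $b(Z(f))\ge b(X)^\ell\ge\gamma^\ell$.
\end{proof}

\begin{remark}\label{open}
For odd $m-k$, the exponents in \eqref{eq:all} and in Proposition \ref{sharp} differ by one. We do not know whether \eqref{eq:A} can be improved to
\[
b(Z(f))\le C\vol(M)\,\kappa(f)^k\big(\kappa(f)+\rho^{-1}\log(2+V)\big)^{m-k},
\]
which would lower the threshold in \eqref{eq:large} from $V$ to $\log(2+V)$. If we assume only $\rho\le\inj(M)$, Croke's inequality gives $\nu_\eps\le C\vol(M)K^m$. Our proof then gives \eqref{eq:A} with the larger logarithm $\log(2+\vol(M)K^m)$. Finally, we do not prove that the limit in \eqref{eq:C1} exists in general.
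\end{remark}

\subsection{Proof of Theorem \ref{B}}
(1) Let $r=1/\kappa(f)\le1$. By Lemma \ref{tube}, $b(Z(f))=\rk\big(Z(f),U_r(Z(f))\big)$. Since $\sec\ge-1\ge-1/r^2$, Proposition \ref{rank} applies.

(2) Let $P$ be an $r$--separated set with $N(M,r)$ points. Fix a smooth function $\chi$ with $0\le\chi'\le1$, $\chi(t)=t$ on $[-1,1]$, and $\chi(t)=\pm3/2$ for $\pm t\ge2$. For each $p\in P$ take $s$ and $h$ from Lemma \ref{annulus}, and put
\[
f=\chi(h/s-4)\qquad\text{on }B(p,7s).
\]
These balls have radius at most $r/3$. So they are disjoint, and none of them is all of $M$. We have $f=3/2$ near their boundaries, and we extend $f$ by this value.

At a point of $B(p,7s)$ where $|f|<1$ we have $s\le d_p\le7s$, hence $\|Df\|\ge1/(8s)\ge1$. By \eqref{eq:delta}, $\delta(f)\ge1$. Since also $\|f\|_{C^1}\le C/r$, we get $\kappa(f)\le C/r$. Finally $f(p)=-3/2$, so each ball contains a component of $Z(f)$.

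(3) The lower bound is (2) with $r=r_0$. For the upper bound we may assume $Z(f)\ne\emptyset$. By Lemma \ref{tube}, $f(M)$ contains $B_{\delta(f)}$, so $2\delta(f)\le\|f\|_{C^1}\diam M$. Hence $1/\kappa(f)\le r_0$. By (1) and Bishop--Gromov,
\[
b(Z(f))\le C\,N(M,1/\kappa(f))\le C\,N(M,r_0)\,(r_0\kappa(f))^m .\qed
\]

\begin{remark}\label{ricci}
Perelman \cite{Pel} constructed closed $4$--manifolds $X$ with positive Ricci curvature, diameter $1$, volume bounded away from zero and arbitrarily large $b_2$. Consider $f=\sin t$ on $X\times\R/2\pi\Z$. It shows that $c_1$ cannot be bounded using only a lower Ricci bound, the diameter and the volume.
\end{remark}

\subsection{Proof of Theorem \ref{C}}
The following lemma shows that nested components cannot do better than a packing of balls.

\begin{lemma}\label{collars}
Let $m\ge2$, and let $T_1,\dots,T_q\subset\R^m$ be disjoint compact domains with $C^1$ boundary. Assume that each $T_i$ is homeomorphic to $Z_i\times[0,1]$, with $Z_i$ a closed connected manifold, and that its two boundary components are at distance at least $w$. Then the convex hull of $\bigcup_iT_i$ contains $q$ disjoint open balls of radius $w$.
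\end{lemma}

\begin{proof}
By Alexander duality, $\R^m\setminus T_i$ has exactly two components: a bounded one $I_i$ and an unbounded one $E_i$. Each boundary component of $T_i$ borders only one of them. Thus the two boundary components are $\partial I_i$ and $\partial E_i$, and $d(I_i,E_i)\ge w$. The set $O_i=I_i\cup T_i$ therefore contains $U_w(I_i)$. It lies in the convex hull of $T_i$.

For $i\ne j$, the connected set $T_j$ lies in $I_i$ or in $E_i$. If $T_j\subset I_i$, then the connected unbounded set $E_i\cup T_i$ lies in $E_j$, so $O_j\subset I_i$. If $T_j\subset E_i$ and $T_i\subset E_j$, then the connected set $O_i$ lies in $E_j$. So any two of the sets $O_i$ are nested or disjoint.

It now suffices to show that if $O_i$ contains exactly $q_i$ of the domains, then it contains $q_i$ disjoint open balls of radius $w$. We use induction on $q_i$. If $q_i=1$, take a ball centred in $I_i$. Otherwise, apply the inductive hypothesis to the maximal sets $O_j\subset I_i$. This gives $q_i-1$ disjoint balls in $I_i$. Let $z$ be a centre with largest first coordinate. Translate all the balls by $-we_1$, and add the ball centred at $z+we_1$. The resulting $q_i$ balls are disjoint and lie in $U_w(I_i)\subseteq O_i$.
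\end{proof}

Fix $\eta\in(0,1/2)$. By subdividing a smooth triangulation of $M$, we may assume that each $m$--simplex $\Sigma$ has a Euclidean metric, constant in affine coordinates, whose lengths differ from those of $g$ by a factor at most $1+\eta$. The Euclidean volumes $|\Sigma|$ add up to $\vol(M)$ within a factor $(1+\eta)^m$. By the definition of $\theta_m$, the largest number of disjoint balls of radius $w$ in $\Sigma$ is
\begin{equation}\label{eq:pack}
(\theta_m+o(1))\,\frac{|\Sigma|}{\omega_mw^m}\qquad(w\to0).
\end{equation}
In each of the four steps below we let first $\kappa\to\infty$ and then $\eta\to0$. The error terms depend on $\eta$ and on the triangulation, but not on $f$.

\smallskip\noindent\emph{Upper bound in \eqref{eq:C1}.}
Cut each $\Sigma$ by the hyperplanes of a cubical grid of side $h=1/((1+\eta)^2\sqrt m\,\kappa)$. Cut each face of lower dimension by the hyperplanes of all the $m$--simplices containing it. This gives a CW structure on $M$ whose closed cells are convex polytopes of diameter less than $1/\kappa$.

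The $(m-1)$--skeleton of the triangulation contains $O(\kappa^{m-1})$ cells. The interior of $\Sigma$ contains $(2^m+o(1))|\Sigma|/h^m$ cells. If $\kappa(f)\le\kappa$, the closed cells meeting $Z(f)$ form a subcomplex contained in $U_{1/\kappa}(Z(f))$. By Lemma \ref{tube}, this subcomplex retracts onto $Z(f)$. So $b(Z(f))$ is at most the total number of cells, which gives the bound.

\smallskip\noindent\emph{Lower bound in \eqref{eq:C1}.}
Fix smooth functions $\chi,\psi$ on $[0,1]$ as follows. The function $\chi$ is nondecreasing, is constant near both endpoints, equals $12t-6$ on $[5/12,7/12]$, and has $|\chi|>1$ elsewhere. The function $\psi$ equals $3$ on $[0,2/3]$ and vanishes near $1$. On the unit ball of $\R^m$ define
\[
G(x)=\big(\chi(\|x\|),\ \psi(\|x\|)x_1,\ \dots,\ \psi(\|x\|)x_{k-1}\big).
\]
This map is constant near the boundary, and $\|G\|,\|DG\|\le A$ for an absolute constant $A$. Its zero set is a sphere of dimension $m-k$. A critical point with $|\chi(\|x\|)|\le1$ has $x_k=\dots=x_m=0$, and so $\|G(x)\|\ge3\|x\|>1$. Hence $\sigma_k(DG)$ has a positive minimum on $\{\|G\|\le1\}$.

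Pack the simplices with balls of radius $w=2A/\kappa$ as in \eqref{eq:pack}. Let $f(x)=G((x-z)/w)$ on the ball with centre $z$, and extend $f$ by a constant. For large $\kappa$, \eqref{eq:delta} gives $\delta(f)\ge1$, and $\|f\|_{C^1}\le A+(1+\eta)A/w\le\kappa$. The lower limit is therefore at least $\theta_m/(\omega_m(2A)^m)$. We conclude using $\theta_m\ge2^{-m}$ and $\omega_m\le(2\pi e/m)^{m/2}$.

\smallskip\noindent\emph{Lower bound in \eqref{eq:C2}.}
Repeat this construction with $G(x)=\chi(\|x\|)$ for a new smooth function $\chi:[0,1]\to[-2,2]$. We require that $\chi$ is constant near both endpoints, that $\chi(0)<-1$ and $\chi(1)>1$, that $0\le\chi'\le2+\eta$, and that $\chi'\ge1$ wherever $|\chi|\le1$. For small $w$ we get $\delta(f)\ge1$, and hence
\[
\kappa(f)\le2+\frac{(2+\eta)(1+\eta)}w .
\]
Choose $w$ so that the right side equals $\kappa$. Each ball contains one component of $Z(f)$, and \eqref{eq:pack} gives the bound.

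\smallskip\noindent\emph{Upper bound in \eqref{eq:C2}.}
Normalize so that $\delta(f)=1$ and $\|Df\|\le\kappa$. By Lemma \ref{tube}, the components $Z_i$ of $Z(f)$ correspond to the components $T_i\cong Z_i\times[0,1]$ of $\{|f|\le1-\eta\}$. A path between two distinct $T_i$ must leave $\{|f|<1\}$, so it has length at least $2\eta/\kappa$. Consequently only $O(\kappa^{m-1})$ of the $T_i$ meet the $(m-1)$--skeleton.

Every other $T_i$ lies in the interior of a simplex $\Sigma$. The values of $f$ on its two boundary components differ by $2(1-\eta)$. These components are therefore at Euclidean distance at least
\[
w=\frac{2(1-\eta)}{(1+\eta)\kappa}.
\]
By Lemma \ref{collars}, the number of $T_i$ inside $\Sigma$ is at most \eqref{eq:pack}. Summing over $\Sigma$ completes the proof.\qed

\section{Sets of semialgebraic type}

\subsection{Reduction to zero sets}
Let $\delta(\F)>0$, and put
\[
a=\delta(\F)/\sqrt{m+1},\qquad L=\|f\|_{C^1},\qquad Z_J=Z(f_J),\qquad Z_\emptyset=M .
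\]
If $D_xf_J$ is not onto, then subtracting the constant $f_J(x)$ from $f_J$ creates a singular zero. Hence $\|f_J(x)\|\ge\delta(\F)$. In particular every $f_J$ is $(a,L)$--regular. For $|J|=m+1$ the differential is never onto, so at any point at most $m$ of the functions satisfy $|f_j|<a$. Thus $Z_J=\emptyset$ for $|J|>m$, and
\begin{equation}\label{eq:overlap}
\#\{J:\|f_J(x)\|<a\}\le2^m\qquad\text{for every }x\in M .
\end{equation}

\begin{prop}\label{strata}
Every set $S$ of semialgebraic type on $\F$ satisfies $b(S)\le C\sum_Jb(Z_J)$.
\end{prop}

\begin{proof}
Among the nonempty $S_\sigma\subseteq S$, choose one for which $J=\{j:\sigma_j=0\}$ has the most elements. Then $S_\sigma$ is closed in $S$ and open in $Z_J$. By Lemma \ref{tube}, identify $f_J^{-1}(B_a)$ with $Z_J\times B_a$. The set where $\sign f_j=\sigma_j$ for all $j\notin J$ is open and contains $S_\sigma\times\{0\}$. It therefore contains
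\[
W=\{(z,y):z\in S_\sigma,\ \|y\|<\tau(z)\}
\]
for some continuous $\tau:S_\sigma\to(0,a)$.

Inside $W$, membership in $S$ depends only on the signs of the coordinates of $y$. Rescaling $y$ gives $S\cap W\cong S_\sigma\times\Gamma$, where $\Gamma\ni0$ is a union of sign cells of the open unit ball of $\R^J$. By excision and the K\"unneth formula,
\[
H_*(S,S\setminus S_\sigma)\cong H_*(S_\sigma)\otimes H_*(\Gamma,\Gamma\setminus\{0\}).
\]
Since $|J|\le m$, there are at most $C$ possibilities for $\Gamma$, and each is semialgebraic. Hence $b(S)\le b(S\setminus S_\sigma)+C\,b(S_\sigma)$. Removing the sets $S_\sigma$ one at a time gives
\begin{equation}\label{eq:signs}
b(S)\le C\sum_\sigma b(S_\sigma).
\end{equation}

For disjoint index sets $J$ and $H$, let $Z_{J,H}=Z_J\setminus\bigcup_{h\in H}Z(f_h)$. If $j\notin J\cup H$, then $Z_{J\cup\{j\},H}$ is a closed two--sided hypersurface in $Z_{J,H}$, with complement $Z_{J,H\cup\{j\}}$. The same excision argument, with an interval in place of $\Gamma$, gives
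\[
b(Z_{J,H\cup\{j\}})\le b(Z_{J,H})+b(Z_{J\cup\{j\},H}).
\]
By induction on $|H|$,
\[
b(Z_{J,H})\le\sum_{J\subseteq J'\subseteq J\cup H}b(Z_{J'}).
\]
If $H$ is the complement of $J$, then $Z_{J,H}$ is the topological disjoint union of the $S_\sigma$ with $\{j:\sigma_j=0\}=J$. A set $J'$ with $Z_{J'}\ne\emptyset$ has at most $2^m$ subsets. So $\sum_\sigma b(S_\sigma)\le2^m\sum_{J'}b(Z_{J'})$, and \eqref{eq:signs} gives the proposition.
\end{proof}

\subsection{Proof of Theorem \ref{D}}
We have $L/a=\sqrt{m+1}\,\kappa(\F)\le CK$. Apply Corollary \ref{coarea} to each $f_J$ with $|J|\le m$, using the same $\eps=c/K\le\rho/8$ and the same separated set. This gives
\[
b(Z_J)\le CK^m\int_{\{\|f_J\|<a\}}(1+\log\nu_\eps)^m .
\]
Sum over $J$. The first bound follows from \eqref{eq:overlap}, \eqref{eq:jensen} and Proposition \ref{strata}.

Now let $\sec\ge-1$ and $r=a/L\le1$. By Lemma \ref{tube} and Proposition \ref{rank}, $b(Z_J)\le C\,N(Z_J,r)$. Let $Q$ be a maximal $r$--separated subset of $M$. Each point of $Z_J$ is at distance less than $r$ from some $q\in Q$, and this $q$ satisfies $\|f_J(q)\|<a$. By Bishop--Gromov,
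\[
N(Z_J,r)\le C\,\#\{q\in Q:\|f_J(q)\|<a\}.
\]
Summing over $J$, and using \eqref{eq:overlap} and Proposition \ref{strata}, we obtain
\[
b(S)\le C\,\#Q\le C\,N(M,1/\kappa(\F)).
\]
The last inequality is Bishop--Gromov once more.\qed

\end{document}
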